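\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\fc}{\mathfrak c}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\R}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pd}{\partial}

\begin{document}

\title{\Large\bf Hypersurface homogeneous spacetimes of arbitrary Bianchi type admitting conformal symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonconformally flat, spatially homogeneous spacetimes which admit a proper conformal Killing vector are classified locally, with no assumption on the Bianchi type, the isotropy, the diagonality of the metric or the matter. They fall into one generic and four exceptional families, for which the metrics and the vectors are written in closed form. The same list holds for timelike orbits unless the Petrov type is N. As an application, all nontilted, spatially homogeneous perfect fluids with $\mu+p\neq0$ and a proper conformal Killing vector are found. Those which are not locally rotationally symmetric form a single explicit family, of Bianchi type VI$_h$. For $p=(\gamma-1)\mu$ with $1\le\gamma\le2$ only the Friedmann models remain.
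\end{abstract}

\section{Introduction}

A spacetime is hypersurface homogeneous if it has an algebra of Killing vectors (KVs) whose orbits are spacelike or timelike hypersurfaces $\tau=$ const. This class contains the Kantowski-Sachs metrics and the Bianchi metrics
\begin{equation}
ds^2=\mp d\tau^2+h_{ij}(\tau)\,\omega^i\omega^j ,\label{bianchi}
\end{equation}
where the $\omega^i$ are the left invariant 1-forms of a three dimensional group. A conformal Killing vector (CKV) is a solution of ${\cal L}_Xg_{ab}=2\psi g_{ab}$. It is called proper if $\psi$ is not constant.

Apostolopoulos and Tsamparlis \cite{AT} studied the CKVs of the locally rotationally symmetric (LRS) members of this class, and the corresponding nontilted perfect fluids. Without rotational symmetry, the classifications known to us concern {\em diagonal} metrics of three Bianchi types: type I \cite{MM,TA,TPK} and types III and V \cite{MTP}. Maartens and Mellin \cite{MM} started from the ansatz that the CKV closes with the three KVs into a four dimensional algebra. Perfect fluids with two commuting KVs and a proper CKV were treated in \cite{CCS,MW}, under maximality assumptions which exclude a third KV. On the general side, Defrise-Carter \cite{DC} and Hall and Steele \cite{Hall,HS} showed when a conformal algebra becomes a Killing algebra after a rescaling of the metric. Recent work on the transitive case is found in \cite{Al,AG,LMZ}. These theorems do not say which metrics (\ref{bianchi}) possess a CKV.

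This paper has three aims:

a. To classify the hypersurface homogeneous metrics with a CKV transversal to the orbits, assuming neither rotational symmetry, nor diagonality, nor closure (Proposition 2). Conformally flat metrics always have fifteen CKVs and are set aside. The only other case left out is that of timelike orbits with Petrov type N and at least five CKVs.

b. To find all nontilted, spatially homogeneous perfect fluids with a proper CKV (Propositions 3 and 4).

c. To compare with the earlier lists. We exhibit Bianchi V metrics which are missing from \cite{AT,MTP}, and exceptions to Proposition 4 of \cite{AT}.

Section 2 collects the facts needed on isotropy. Section 3 solves the problem under the closure ansatz. Sections 4 and 5 determine the cases in which the ansatz can fail. Section 6 treats perfect fluids and Section 7 is a summary.

\section{The isotropy of the conformal algebra}

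We work near a point $o$ at which the Weyl tensor is not zero. Let $\fc$ be the Lie algebra of germs of CKVs at $o$. Let $\fk$ be the subalgebra of those which vanish at $o$, and $\fh$ the subalgebra of those with $X(\tau)=0$. The algebra $\fh$ is transitive on each orbit. It consists of KVs, as one sees by differentiating $g^{ab}\tau_{,a}\tau_{,b}$, which is a nonvanishing function of $\tau$.

An element $K\in\fk$ acts on $T_oM$ by $v\mapsto[K,v]$. This map is a Lorentz generator plus $s$ times the identity, and it annihilates $C^a{}_{bcd}$. The annihilator of $C^a{}_{bcd}$ is read off from the Petrov canonical forms \cite{Hall,Al,SKMHH}. Its dimension is $0,0,1,2,3$ for the types I, II, III, D, N. Its nonzero elements are of three kinds.

(a) Type D: commuting boosts and rotations in the two principal planes. They are semisimple, with eigenvalues $\pm b,\pm ir$, where $b,r$ are real.

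(b) Type N: commuting null rotations about the principal null direction $\ell$. Here $K^2\ne0$, $K^3=0$, and the kernel is a null plane.

(c) Type N ($j=1$) or III ($j=2$): a boost combined with a dilation $s\neq0$. The eigenvalue is $(1+j)s$ on the repeated principal null direction $\ell$, it is $(1-j)s$ on a second null direction, and it is $s$ on the orthogonal spacelike plane. In type N this element acts on the null rotations with eigenvalue $s$.

Suppose that a subalgebra $\fl\subset\fc$ is transitive and has no isotropy element of kind (c). Transporting $g_o$ by $\fl$ gives a conformally related metric $\hat g$ for which $\fl$ consists of KVs. If $\fl$ is abelian, $\hat g$ is flat, which is excluded. If $\fl\cap\fh$ is transitive on the orbits, then
\begin{equation}
g=\Omega^2(\tau)\,\hat g,\qquad \psi(X)=X(\tau)\,\Omega'/\Omega\qquad(X\in\fl).\label{Omega}
\end{equation}
Parts (i) and (ii) of the next lemma are known \cite{Hall,HS}. Short proofs are included.

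\medskip\noindent{\bf Lemma 1} {\em (i) The action of $\fk$ on $T_oM$ is faithful.

(ii) If $\fc$ is transitive and the Petrov type is I, II or III, then $\dim\fc=4$.

(iii) If a transitive subalgebra $\fl$ has isotropy $\R K$ with $K$ of kind (a), then $\ad K$ is semisimple on $\fl$.

(iv) If the orbits are spacelike, or the type at $o$ is I, II or D, then every subalgebra $\fl$ which strictly contains $\fh$ is transitive at $o$.}

\medskip\noindent{\em Proof.} (i) Let $X$ and $\nabla X$ vanish at $o$. Then ${\cal L}_X\nabla C=0$ at $o$, while ${\cal L}_XC\equiv0$. Hence the Weyl tensor is annihilated by all the maps
\[
v^e{\cal L}_X\Gamma^a_{eb}=v^e\psi_{,e}\,\delta^a_b+v^a\psi_{,b}-\psi^{,a}v_b .
\]
If $\psi^{,a}$ is not null, these span four dimensions, which is too many. If it is null and nonzero, they include the null rotations about $\psi^{,a}$ and a map of nonzero trace which kills $\psi^{,a}$, contrary to (c). So $d\psi=0$ at $o$, and $X=0$.

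(ii) Only type III allows isotropy. Take $K$ with $s=1$. Then $\ad K$ has eigenvalues $0,-1,1,1,3$ on $\fc$. Its trace is not zero, so $K\notin[\fc,\fc]$. The brackets between the eigenspaces for $-1,1,3$ lie in $\R K$ and therefore vanish. These eigenspaces span a transitive abelian algebra, which is impossible.

(iii) The map $\ad K$ is semisimple on $\fl/\R K$. If it were not so on $\fl$, we would have $[Y,K]=K$ for some $Y$, and $\ad K$ would be nilpotent.

(iv) Otherwise $\fl$ is tangent to the orbit $\Sigma$ through $o$. In types I, II, D the Weyl invariants $I,J$ do not both vanish, and $\fc$ consists of KVs of $(|I|^3+|J|^2)^{1/6}g$. So $\fl$ preserves the distance from $\Sigma$ in this metric. The level sets of that distance are the orbits, which gives $\fl\subset\fh$, a contradiction. In types III, N with $\Sigma$ spacelike, $\dim\fl\ge4$ gives a nonzero isotropy element which preserves $T_o\Sigma$. It has a timelike eigenvector, which (b) and (c) do not allow. $\Box$

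\medskip
By (iv), when the orbits are spacelike the existence of a proper CKV near $o$ implies that some CKV is transversal to the orbit at $o$.

\section{The CKVs which close with a $G_3$}

Assume that $\fc$ has a four dimensional transitive subalgebra $\fl$ such that $\fg=\fl\cap\fh$ has dimension three. Locally the spacetime is a group $L$, on which $\fl$ acts by left translations, and $\hat g$ is left invariant. Write the Lie algebra of $L$ as $\fg\oplus\R Z$, with
\begin{equation}
[v,Z]=Dv+\lambda(v)Z\qquad(v\in\fg).
\end{equation}
The Jacobi identity is equivalent to
\begin{equation}
\lambda([v,v'])=0,\qquad D[v,v']=[Dv,v']+[v,Dv']+\lambda(v')Dv-\lambda(v)Dv'.\label{cocycle}
\end{equation}
Replacing $Z$ by $Z+v_0$ adds $[v,v_0]-\lambda(v)v_0$ to $Dv$.

Write the points of $L$ as $\gamma\exp(\tau Z)$, with $\gamma$ in the subgroup generated by $\fg$, and put $\omega=\gamma^{-1}d\gamma=\omega^ie_i$. The Maurer-Cartan form of $L$ is $Z\,d\tau+e^{-\tau\ad Z}\omega$. Taking components we obtain

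\medskip\noindent{\bf Case G}
\begin{equation}
d\hat s^2=Q_{ab}\,\vartheta^a\vartheta^b,\qquad
\vartheta^0=d\tau+\int_0^\tau\lambda(e^{sD}\omega)\,ds,\qquad
\vartheta^i=(e^{\tau D}\omega)^i,\label{G}
\end{equation}
where $Q_{ab}$ is any constant Lorentzian matrix for which the orbits are not null. The fourth CKV is the right invariant field of $Z$. It is given by
\begin{equation}
(Z\,d\tau+\omega)(X)={\rm Ad}(\gamma^{-1})Z.\label{XG}
\end{equation}
Conversely, every solution of (\ref{cocycle}) defines a group $L$, and so a metric with this CKV. It remains to solve (\ref{cocycle}).

If $\lambda=0$, then $D$ is any derivation of $\fg$, taken modulo inner derivations. In the coordinates $\gamma=\exp(v^ie_i)$,
\begin{equation}
X=\pd_\tau-(Dv)^i\,\pd/\pd v^i .\label{X0}
\end{equation}

If $\lambda\ne0$, then $\fu=\ker\lambda$ is a two dimensional ideal, and $\lambda(\omega)=dx$ for a function $x$. Choose $e_3$ with $\lambda(e_3)=1$.

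When $\fu$ is not abelian its derivations are inner, so $e_3$ can be chosen central. Then (\ref{cocycle}) gives $Dv=[De_3,v]$ on $\fu$, and the choice $v_0=De_3$ makes $D=0$.

When $\fu$ is abelian, let $M=\ad e_3|_{\fu}$. Taking for $v_0$ a multiple of $e_3$ we arrange that $De_3=\nu\in\fu$. For $v\in\fu$ write $Dv=Bv+\beta(v)e_3$ with $Bv\in\fu$. Now (\ref{cocycle}) reads
\begin{equation}
[M,B]=B,\qquad \beta M=-\beta,\qquad \beta(v)Mv'=\beta(v')Mv ,
\end{equation}
and $\nu$ matters only modulo the range of $M-1$. A nonzero $B$ requires two eigenvalues of $M$ which differ by 1. A nonzero $\beta$ requires the eigenvalues $0$ and $-1$. In the coordinates $\gamma=\exp(y)\exp(xe_3)$, $y\in\fu$, we have $\omega=e^{-xM}dy+e_3\,dx$, and (\ref{XG}) becomes
\begin{equation}
X=e^{-x}\pd_\tau-\beta(y)\,\pd_x-\Big[By+\tfrac12\beta(y)My+\int_0^xe^{s(M-1)}\nu\,ds\Big]^A\frac{\pd}{\pd y^A}.\label{X1}
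\end{equation}
We have shown:

\medskip\noindent{\bf Proposition 1} {\em A transversal CKV closes with a $G_3$ of motions, simply transitive on the orbits, into a four dimensional algebra if and only if $ds^2=\Omega^2(\tau)d\hat s^2$, with $d\hat s^2$ given by (\ref{G}) and $(\lambda,D)$ by Table 1. The function $\Omega>0$ is arbitrary.}

\medskip\noindent{\bf Table 1.} The data of Case G. The conformal factor is $\Omega'/\Omega$ in the first row and $e^{-x}\Omega'/\Omega$ in the others. The terms in the last three rows may be added whenever they refer to the same $M$.

\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
{\bf Bianchi type}&{\bf Condition}&$D$&{\bf CKV}\\ \hline
all&$\lambda=0$&any derivation ($0$ for VIII, IX)&(\ref{X0})\\ \hline
I--VII&$\lambda\ne0$, $\lambda([\fg,\fg])=0$&$0$&$e^{-x}\pd_\tau$\\ \hline
III--VI&$M$ has eigenvalue 1&$De_3=\nu$&(\ref{X1})\\ \hline
III, VI&$M={\rm diag}(m+1,m)$&$De_2\propto e_1$&(\ref{X1})\\ \hline
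III&$M={\rm diag}(0,-1)$&$De_2\propto e_3$&(\ref{X1})\\ \hline
\end{tabular}
\end{center}

In Sections 4 and 5 we assume that $\fc$ is transitive. If $\dim\fc=4$ we are in Case G, and by Lemma 1(ii) this settles the Petrov types I, II and III. We therefore consider type D, and type N with spacelike orbits. An element of $\fh\cap\fk$ is a KV which fixes the normal to the orbit. In type N with spacelike orbits it must vanish. In type D such elements span at most one dimension. Hence $\dim\fh$ is 4 or 3.

\section{The CKVs of the metrics with a $G_4$ on the orbits}

Let $\dim\fh=4$. The type is D and $\fh\cap\fk=\R K$, where $K$ is a pure rotation (the LRS case) or a pure boost. Let $\fp\subset\fc$ be the invariant plane which belongs to the two nonzero eigenvalues of $\ad K$. Since $K$ acts trivially on $\fk$ and on the normal to the orbit, it is nilpotent on $\fc/\fh$. Therefore $\fp\subset\fh$. The dimension of $\fc$ is 6 or 5.

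Suppose $\dim\fc=6$. The $\hat g$-covariant derivative of the projector onto a principal plane is annihilated by all boosts and rotations of kind (a). It vanishes, because no three of the weights $\pm b,\pm ir$ add up to zero. So $\hat g$ is a product of two homogeneous surfaces, which have constant curvature. The Killing algebra of one of them, say $d\Sigma^2$, is $\R K+\fp$. The fourth generator of $\fh$ can be taken to be a nonnull KV $\pd_x$ of the other. This gives

\medskip\noindent{\bf Case E$_1$}
\begin{equation}
d\hat s^2=\varepsilon_1d\tau^2+\varepsilon_2C^2(\tau)dx^2+d\Sigma^2,\qquad C''=\kappa C,\label{E1}
\end{equation}
with $\varepsilon_i=\pm1$ and $\kappa$ constant. The Killing equations of the first factor give
\[
X=W'\pd_\tau-\Big[\frac{C'}{C}W+\varepsilon_1\varepsilon_2c_0\int\frac{d\tau}{C^2}\Big]\pd_x,\qquad
W''+\varepsilon_1\varepsilon_2(C'^2-\kappa C^2)W=c_0,
\]
where $W=W(x)$ and $c_0$ is a constant. For a Riemannian $d\Sigma^2$ these are the cases A$_2$--A$_7$ of \cite{AT}.

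\medskip
Suppose $\dim\fc=5$. We show that Case G applies. If $\fc$ is solvable, then $K\notin[\fc,\fc]$, because $\ad K$ is not nilpotent. Any hyperplane $\fl\supset[\fc,\fc]$ which does not contain $K$ satisfies the assumption of Section 3.

If $\fc$ is not solvable, its radical $\fr$ has dimension two. We have $K\notin\fr$, since otherwise $\R K+\fp\subset\fr$. By Lemma 1(iii) the image of $K$ in $\fc/\fr$ is semisimple, so $\R K+\fp$ maps onto $\fc/\fr$. Thus $\fh$ contains a Levi factor $\fs$ of $\fc$. It acts trivially on the lines $\fh/\fs$ and $\fc/\fh$, so $\fc=\fs\oplus\fr$ is a direct sum of algebras. If $K\in\fs$, then $\hat g$ is a product of two homogeneous surfaces and has six KVs, a contradiction. Hence $K\notin\fs$, and $\fl=\fs+\R X$ with $X\in\fr$, $X\notin\fh$, satisfies the assumption of Section 3.

\section{The CKVs of the metrics with a maximal $G_3$ on the orbits}

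Now let $\fg=\fh$ have dimension three. Choose a subalgebra $\fl\subset\fc$ which is minimal among those strictly containing $\fg$, and put $\dim\fl=3+d$. By Lemma 1 it is transitive, and its isotropy $\fk_\fl$ has dimension $d-1\le3$. For $d=1$ we are in Case G, so let $d\geq2$.

Let $\fn$ be the largest ideal of $\fl$ contained in $\fg$, and denote quotients by $\fn$ with a bar. Then $\bar\fg$ is a maximal subalgebra of $\bar\fl$ and contains no nonzero ideal. We use the classical argument for primitive actions (see \cite{Gol}).

If $\bar\fl$ is not semisimple, it has a nonzero abelian ideal $\fm$, and $\bar\fl=\bar\fg+\fm$ by maximality. The centralizer of $\fm$ in $\bar\fg$ is an ideal of $\bar\fl$, so it is zero. Thus $\bar\fl=\bar\fg\ltimes\fm$, with a faithful irreducible action. For solvable $\fg$, Lie's theorem shows that $\fm=\CC$ and that $\bar\fg$ acts by complex scalars.

If $\bar\fl$ is semisimple, its dimension is 3 or 6. In dimension 3, maximality forces $\bar\fg$ to be a rotation subalgebra $so(2)$. If $\bar\fl$ is a sum of two simple algebras, $\bar\fg$ projects onto both and is the graph of an isomorphism. If $\bar\fl=sl(2,\CC)$, then $\bar\fg$ is not solvable, since it would lie in a Borel subalgebra of real dimension four. Finally, $\fn=0$ when $\fg$ is simple, because $\fn=\fg$ would give $d=1$.

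Two possibilities are left:

1. $\fg$ is solvable and $d=2$. Either $\dim\fn=2$ and $\bar\fl$ is $so(3)$, $sl(2,\R)$ or $\R\ltimes\CC$, or $\dim\fn=1$ and $\bar\fl=\CC\ltimes\CC$.

2. $\fg$ is simple, and $\fl$ is $\fg\ltimes\fm$, $sl(2,\CC)$ or $\fg\oplus\fg$.

\subsection{The Bianchi types I--VII}

Here $\fk_\fl=\R K$ and $\bar K\neq0$. The ideal $\fn$ is identified with a $K$-invariant subspace of the tangent space of the orbit. The four algebras $\bar\fl$ have no centre. In each of them an adjoint map has at most two nonzero eigenvalues, and a nonzero real eigenvalue is either double or accompanied by its negative.

{\em Type N with spacelike orbits does not occur.} In this case $\fn$ is spacelike. If $K$ is of kind (c), $\fn$ lies in the eigenplane for $s$. Then $2s$ is a simple eigenvalue of $\ad\bar K$ and $-2s$ is not an eigenvalue, which is impossible. If $K$ is of kind (b), it is skew and nilpotent on $\fn$, so $\fn$ lies in its kernel. Hence $\dim\fn=1$, and $K^2\ne0$ on $T_oM/\fn$. But an ad-nilpotent element of $\CC\ltimes\CC$ is a translation and has $(\ad\bar K)^2=0$.

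{\em Type D.} By Lemma 1(iii), $\ad\bar K$ is semisimple and nonzero. Its nonzero eigenvalues are one of the pairs $\pm b$, $\pm ir$. Let $\fp\subset\fl$ be the invariant plane of that pair.

Let first $\dim\fn=2$, so that $\fl=\R K+\fp+\fn$. The other pair of eigenvalues belongs to the ideal $\fn$, and adding eigenvalues gives $[\fp,\fn]=0$. The space $[\fp,\fp]$ is spanned by one element $cK+N$, with $N\in\fn$. This element commutes with $K$ and, by the Jacobi identity, with $\fn$. If $K$ acted nontrivially on $\fn$, we would get $N=0$, $c=0$ and $[\fn,\fn]=0$, and $\fp+\fn$ would be abelian and transitive. So $[K,\fn]=0$, and $N$ is central in $\fn$.

If $N=0$, then $\fl=(\R K+\fp)\oplus\fn$ and $\hat g$ is a product of homogeneous surfaces. The surface spanned by $\fn$ has a third KV. It is tangent to the orbits, contrary to $\dim\fh=3$. Hence $N\ne0$, so $\fn$ is abelian and central in $\fl$.

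The orbits of $\fn$ are tangent to a principal plane, and they fibre the spacetime over a surface of constant curvature. By invariance under $\fl$, the fibre metric $q_{AB}$ is constant, and the curvature of the orthogonal distribution is a constant vector $b^A$ times the area form. On the base, $\fg$ induces the rotation subalgebra $\bar\fg$. In coordinates adapted to it, and after a constant rescaling, we obtain

\medskip\noindent{\bf Case E$_2$} (Bianchi type I)
\begin{equation}
d\hat s^2=\varepsilon_1d\tau^2+\varepsilon_2C^2dx^2+q_{AB}(dy^A+b^AS\,dx)(dy^B+b^BS\,dx),\qquad S'=C,\quad b\ne0.\label{E2}
\end{equation}
Either $C=\cosh\tau$, $\varepsilon_1=-\varepsilon_2$ and $q$ is positive definite, or $C=\sin\tau,\ \tau,\ \sinh\tau$, $\varepsilon_1=\varepsilon_2=1$ and $q$ is Lorentzian. The KVs are $\pd_x,\pd_A$. The two further CKVs are the real and imaginary parts of
\[
X=e^{ix}\Big[\pd_\tau+i\frac{C'}{C}\,\pd_x+i\Big(C-\frac{SC'}{C}\Big)b^A\pd_A\Big].
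\]

Let now $\dim\fn=1$ and $\fn=\R N$. The eigenvalues on $\bar\fl=\CC\ltimes\CC$ are $0,0,\pm ir$. Since $\fn$ cannot carry both of $\pm b$, $K$ is a pure rotation. The plane $\fp$ maps isomorphically onto the translations of $\bar\fl$. The centralizer of $K$ preserves $\fp$, and it is spanned by $K$, $N$ and an element $Z$ which acts on $\fp$ as the identity. The remaining brackets are
\[
[N,\fp]=0,\qquad [Z,N]=aN,\qquad [P_1,P_2]=2b_0N,
\]
where $P_1,P_2$ span $\fp$. The Jacobi identity gives $b_0(a-2)=0$. The pair $(\fl,\R K)$ fixes the action locally, and it is realized by
\begin{gather*}
N=\pd_x,\qquad K=y\pd_z-z\pd_y,\qquad Z=\pd_s-ax\pd_x-y\pd_y-z\pd_z,\\
P_1=\pd_y-b_0z\pd_x,\qquad P_2=\pd_z+b_0y\pd_x .
\end{gather*}
The complement $\bar\fg$ of the translations is the stabilizer of a point of $\CC$, which we move to the origin. Then $\fg$ is spanned by $N,K,Z$. Up to a constant factor, the invariant metrics are

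\medskip\noindent{\bf Case E$_3$} (Bianchi type III, or I if $a=0$)
\begin{equation}
d\hat s^2=q_{00}\,ds^2+2q_{01}\,ds\,\vartheta+q_{11}\vartheta^2+e^{2s}(dy^2+dz^2),\qquad
\vartheta=e^{as}\,[dx+b_0(y\,dz-z\,dy)].\label{E3}
\end{equation}
Here $s$ is a coordinate, $q$ is a constant Lorentzian matrix, $b_0(a-2)=0$ and $\tau=e^s\sqrt{y^2+z^2}$. The two further CKVs are $P_1,P_2$.

\subsection{The Bianchi types VIII and IX}

Now $\fl=[\fl,\fl]$, so all adjoint maps are trace-free. An element of kind (c) would have trace $4s$, $5s$ or $6s$. So $\fk_\fl$ is abelian and consists of elements of kind (a) or (b). No such element has square zero on $T_oM$.

Let $\fl=\fg\ltimes\fm$. The adjoint maps of elements of $\fm$ have square zero, so $\fk_\fl$ projects injectively onto an abelian subalgebra of $\fg$. Hence $d=2$ and $\fl=sl(2,\R)\ltimes\R^2$. The eigenvalues of $K$ on $T_oM$ have the form $\pm\zeta,\pm2\zeta$, which excludes kind (a). So $K$ is a null rotation. After a conjugation $K=E+ce_2$, where $E,H,F$ is a standard basis of $sl(2,\R)$ and $Ee_2=e_1$, $Fe_2=0$. If $c=0$, then $K^2=0$ on $\fl/\R K$. If $c\neq0$, then $(\ad K)^3F=3ce_1$, so $K^3\ne0$. Both contradict (b).

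Let $\fl=sl(2,\CC)$. Then $\fk_\fl$ is a complex line. It contains an element which has, on $T_oM$, either square zero or the eigenvalues $1,1,-1,-1$. This is also impossible.

Let $\fl=\fg\oplus\fg$. The abelian plane $\fk_\fl$ is spanned by one element of each summand. Neither is nilpotent, since it would have square zero. So one is a boost and the other a rotation, and $\fg=so(1,2)$. Thus $\hat g$ is the product of the hyperboloids $\langle P,P\rangle=1$ and $\langle Q,Q\rangle=-1$ of $\R^{1,2}$, each with a constant factor, and $\fg$ acts on both at once.

Every pair $(P,Q)$ can be written as $Q=E_0$, $P=\sinh\tau\,E_0+\cosh\tau\,E_1$, with an orthonormal frame $(E_0,E_1,E_2)$. The invariant forms of $SO(1,2)$ are defined by $dE_0=\omega^1E_1+\omega^2E_2$ and $dE_1=\omega^1E_0+\omega^3E_2$. Then
\[
dP=(d\tau+\omega^1)(\cosh\tau\,E_0+\sinh\tau\,E_1)+(\sinh\tau\,\omega^2+\cosh\tau\,\omega^3)E_2 ,
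\]
and we obtain

\medskip\noindent{\bf Case E$_4$} (Bianchi type VIII)
\begin{equation}
d\hat s^2=(\omega^1)^2+(\omega^2)^2+\kappa\big[(\sinh\tau\,\omega^2+\cosh\tau\,\omega^3)^2-(d\tau+\omega^1)^2\big],\qquad\kappa\ne0,1.\label{E4}
\end{equation}
The orbits are spacelike for $0<\kappa<1$ and timelike otherwise. Letting a KV $\xi\in\fg$ act on $P$ alone gives the three further CKVs
\[
X_\xi=\omega^1(\xi)\,\pd_\tau+\big[\omega^3(\xi)+\tanh\tau\;\omega^2(\xi)\big]e_3 ,
\]
where the $e_i$ are dual to the $\omega^i$.

All possibilities have now been examined, and we can state the main result.

\medskip\noindent{\bf Proposition 2} {\em Let $g$ be hypersurface homogeneous, with nonzero Weyl tensor at $o$. If the orbits are timelike and the Petrov type is N, assume also that $\dim\fc\le4$. Then there is a CKV transversal to the orbit at $o$ if and only if, near $o$,
\[
g=\Omega^2(\tau)\,\hat g ,
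\]
where $\Omega>0$ is arbitrary and $\hat g$ is one of the metrics (\ref{G}), (\ref{E1}), (\ref{E2}), (\ref{E3}), (\ref{E4}). The vectors listed with each case are CKVs, with conformal factors (\ref{Omega}). In particular, every spatially homogeneous metric with nonzero Weyl tensor at $o$ and a proper CKV near $o$ has this form.}

\subsection{Discussion of the results}

{\em 1. Proper CKVs.} In Case G the vector $X$ is proper exactly when $\lambda=0$ and $(\ln\Omega)''\not\equiv0$, or $\lambda\neq0$ and $\Omega'\not\equiv0$. For the Petrov types I, II, III it spans $\fc$ together with $\fg$. For the types D and N there may be more CKVs. Each of the Cases E$_1$--E$_4$ has proper CKVs as soon as $\Omega$ is not constant.

\smallskip\noindent{\em 2. The exceptional cases are needed.} Case E$_1$ contains the Kantowski-Sachs metrics of \cite{AT}. Consider a nonconformally flat metric of E$_2$, E$_3$ or E$_4$ with nonconstant $\Omega$. It has type D, so $\dim\fc\le6$. As in Section 4, equality makes $\hat g$ a product along the principal planes, which (\ref{E2}) and (\ref{E3}) are not. Therefore $\fc=\fl$, of dimension $5,5,6$ respectively. Since $\fg$ is maximal in $\fl$, it is the whole Killing algebra of $g$ and lies in no four dimensional subalgebra. These metrics cannot be found from the closure ansatz.

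\smallskip\noindent{\em 3. Comparison with existing results.} The first row of Table 1 with exponential $\Omega$ gives the familiar self-similar Bianchi metrics \cite{Ear}. The metrics of \cite{MTP} belong to the same row, with diagonal $Q$ and $D$. The earlier lists for Bianchi type V are incomplete even in the diagonal LRS case. For every $l\ne0,1$ the metric
\begin{equation}
ds^2=B^2(t)\Big[\,|\sinh lt|^{2(1-l)/l}(-dt^2+dx^2)+e^{2x}(dy^2+dz^2)\Big]
\end{equation}
is not conformally flat and admits the CKV $X=e^{lx}(\sinh lt\,\pd_t+\cosh lt\,\pd_x)$. Indeed $X$ is a KV of $B^{-2}e^{-2x}ds^2$, since its conformal factor for that metric is $e^{lx}[\,l+(1-l)-1\,]\cosh lt=0$. It closes with the Bianchi V algebra, with $\lambda\neq0$. Only the value $l=-1$ appears in Section 4 of \cite{AT}, and none appears in \cite{MTP}.

\section{Spatially homogeneous perfect fluids admitting proper CKVs}

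Let $g$ be spatially homogeneous, with a perfect fluid whose velocity $u=\pd_t$ is the unit normal of the orbits. A cosmological constant is absorbed in $\mu$ and $p$. We assume that $\mu+p$ and the Weyl tensor are nonzero at $o$, and that there is a proper CKV near $o$. Let $h_{ij}$, $\bar\nabla$, $\Theta_{ij}$ and $\sigma_{ij}$ be the spatial metric, its connection, the expansion tensor and the shear. The momentum constraint is
\begin{equation}
\bar\nabla^j\sigma_{ij}=0.\label{mom}
\end{equation}
The shear does not vanish on any open set, since the metric would be a Friedmann metric there \cite{SKMHH}.

The Schouten tensor $P_{ab}=\frac12(R_{ab}-\frac16Rg_{ab})$ equals $\alpha\,t_{,a}t_{,b}$ plus a function of $t$ times $g_{ab}$, where $\alpha=\frac12(\mu+p)$. Since the Cotton tensor is trace-free, it follows that
\begin{equation}
Y_{abc}\equiv\nabla_aP_{bc}-\nabla_bP_{ac}=\alpha\,(t_{,a}\sigma_{bc}-t_{,b}\sigma_{ac}).\label{cotton}
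\end{equation}
We use three standard formulas. For a CKV, ${\cal L}_XP_{ab}=-\psi_{;ab}$, and ${\cal L}_XY_{abc}$ is a constant multiple of $C_{abcd}\psi^{,d}$. For $g=\varphi^{-2}g_0$, with derivatives taken in $g_0$,
\begin{equation}
{\rm Ric}(g)={\rm Ric}(g_0)+2\varphi^{-1}\nabla\nabla\varphi+\big(\varphi^{-1}\Box\varphi-3\varphi^{-2}|\nabla\varphi|^2\big)g_0.\label{ric}
\end{equation}

\subsection{Reduction of the conformal equations}

By Lemma 1(iv), $\fc$ is transitive. It has no isotropy of kind (c). Otherwise, by Lemma 1(ii), the type is N, and by transitivity there is such an element at a point where $\sigma\neq0$. Contract the Lie derivative of $Y$ with $\ell$ and with two eigenvectors $v,v'$. Since $\ell^aC_{abcd}=0$, we get
\[
(2s+s_v+s_{v'})\,Y(\ell,v,v')=0,\qquad s_v,s_{v'}\in\{0,s,2s\}.
\]
So $\ell^aY_{abc}=0$, and (\ref{cotton}) gives $\sigma=0$, a contradiction.

Therefore $g=f^2(t)\hat g$, where $\hat g$ is homogeneous and all of $\fc$ consists of KVs of $\hat g$. The field $fu$ is unit and geodesic for $\hat g$, so its product with a KV is constant along the flow. Thus every CKV satisfies
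\[
X(t)=fw,\qquad \psi=\dot fw,\qquad \pd_tw=0
\]
for some function $w$. The mixed part and the trace-free spatial part of ${\cal L}_XP_{ab}=-\psi_{;ab}$ are
\begin{align}
\dot f\,\Theta_i{}^jw_{,j}&=(\ddot f+\alpha f)\,w_{,i},\label{mixed}\\
\dot f\,\big(\bar\nabla_i\bar\nabla_jw-\tfrac13h_{ij}\bar\nabla^2w\big)&=\ddot f\,w\,\sigma_{ij}.\label{spatial}
\end{align}
If $w$ is a nonzero constant, (\ref{spatial}) gives $\ddot f=0$, and $X$ is not proper. (This is the known absence of proper inheriting CKVs \cite{CT}.) Hence a proper CKV has nonconstant $w$, and by (\ref{mixed}) $\dot f$ vanishes on no interval.

The Schouten tensor of $\hat g$ is, up to a multiple of the metric,
\begin{equation}
\hat P=(\alpha+\ddot f/f)\,dt^2-(\dot f/f)\,\Theta .\label{hatP}
\end{equation}
Its eigenvalues with respect to $\hat g$ are constant, and so are those of $f\dot f\sigma^i{}_j$. Consequently $\dot f$ and $\sigma$ vanish nowhere. The homogeneous metric $\hat g$ and its KVs are analytic. The trace-free spatial part of (\ref{hatP}) then shows that $f$ is analytic in the proper time of $\hat g$. Identities which hold on an open set therefore hold throughout.

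Let $\cal W$ be the span of the gradients $w_{,i}$ of all the CKVs. It is independent of $t$ and invariant under $\fh$. By (\ref{mixed}), $\Theta$ acts on $\cal W$ as a scalar $\theta_1$, and $u$ and $\cal W$ lie in the same eigenspace of $\hat P$. Since $\sigma\ne0$, the dimension of $\cal W$ is 2 or 1.

{\em Let $\dim{\cal W}=2$}, and let $e$ be the unit vector orthogonal to $\cal W$. The shear is a multiple of $e_ie_j-\frac13h_{ij}$. Contracting (\ref{spatial}) with $e$ and $v\perp e$ gives $\bar\nabla_ve=0$, and (\ref{mom}) gives $\bar\nabla_ee=0$. So each orbit is the product of a line and a homogeneous surface. The direction of $e$ is independent of $t$ and is an eigendirection of $\Theta$. Integrating $\pd_th=2\Theta$ we find
\begin{equation}
ds^2=B^2(\tau)\big[-d\tau^2+C^2(\tau)dx^2+d\Sigma_k^2\big],\label{KS}
\end{equation}
where $d\Sigma_k^2$ has constant Gauss curvature $k$.

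{\em Let $\dim{\cal W}=1$}, and let $e$ be the unit vector along $\cal W$. Contracting (\ref{spatial}) with $e$ and $v\perp e$ shows that $|\bar\nabla w|$ is constant on the level sets of $w$. So the invariant form $e_i$ is closed on each orbit, and it equals $A(t)dx$. Since $e$ is an eigenvector of $\Theta$, its direction is independent of $t$. Therefore
\begin{equation}
ds^2=-dt^2+A^2(t)dx^2+m_{AB}(t,x,y)\,dy^Ady^B,\qquad w=w(x).\label{block}
\end{equation}
We call the surfaces $t,x=$ const.\ the leaves. Let $\sigma^{(t)}$ and $\sigma^{(x)}$ be the trace-free parts of $\frac12\pd_tm$ and $\frac12\pd_xm$. On the leaves (\ref{spatial}) says
\begin{equation}
\psi^{,t}\sigma^{(t)}+\psi^{,x}\sigma^{(x)}=0,\label{leaf}
\end{equation}
and $\psi^{,x}\not\equiv0$ for a proper CKV. If $\sigma^{(t)}\equiv0$, then $\sigma^{(x)}\equiv0$, and (\ref{mom}) gives $\bar\nabla_ie^i=0$. So $\pd_xm=0$, and the metric is again (\ref{KS}).

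It remains to treat (\ref{KS}), and (\ref{block}) with $\sigma^{(t)}\not\equiv0$.

\subsection{The LRS solutions}

The metric (\ref{KS}) has type D, and its principal planes are tangent to the two factors. A CKV preserves these planes, so it is a sum $X_1+X_2$ of fields on the factors. Its conformal factor for the product metric is a function on each factor alone, hence a constant. For a proper CKV, $X(\tau)$ depends on $x$. Then $[\pd_x,X_1]$ is a KV of the first factor with a nonzero $\tau$ component. That factor therefore has constant curvature, that is $C''=\kappa C$. The Weyl tensor is nonzero when $k\ne-\kappa$.

By (\ref{ric}) the only field equation is the isotropy of the pressure,
\[
2\,\frac{B'C'}{BC}=k-\kappa .
\]
For $k=\kappa$ it gives a constant $B$ and $\mu+p=0$, which is excluded. Otherwise, after a constant rescaling, it gives the cases F$_1$ and F$_2$ of Table 2, and (\ref{ric}) gives their $\mu$ and $p$. Conversely these metrics belong to Case E$_1$ with nonconstant $\Omega$, so they have proper CKVs.

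\subsection{The solutions without rotational symmetry}

Consider (\ref{block}) with $\sigma^{(t)}\not\equiv0$. The leaf components of (\ref{mom}) say that $\sigma^{(t)}$ is divergence-free on each leaf. A trace-free, divergence-free symmetric tensor of constant nonzero norm on a surface is parallel. So the leaves are flat, and the elements of $\fh$ tangent to them are translations. We may therefore take $m=m(t,x)$. The third KV is $\pd_x$ plus a field linear in $y$.

\smallskip\noindent{\em Every CKV preserves the two blocks of (\ref{block}).} If $\theta_1$ is not an eigenvalue of $\Theta$ on the leaves, the $(t,x)$ plane is an eigenspace of $\hat P$, and the claim follows.

Otherwise the leaves have a $\hat g$-orthonormal frame $e_2,e_3$ such that $\hat P$ has a simple eigenvalue on $e_3$ and a triple one on $e_3^\perp$. Then $e_3$ and $\hat\nabla e_3$ are invariant under $\fc$. The shear is symmetric about $e_3$, so (\ref{mom}) gives $\bar\nabla_{e_3}e_3=0$. Thus $\hat\nabla_{e_3}e_3$ is a multiple of $u$. It must vanish, for otherwise $\fc$ would preserve the direction of $u$ and every $w$ would be constant.

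By (\ref{leaf}) both second fundamental forms of a leaf are diagonal in $e_2,e_3$, and $e_3$ is parallel within the leaf. Hence $\hat\nabla_ve_3=0$ for $v$ tangent to the leaves. For $v$ in the $(t,x)$ plane, $\hat\nabla_ve_3$ is a multiple of $e_2$. If $\hat\nabla e_3$ vanished, $\hat g$ would be the product of a line and a three dimensional Einstein space, and so conformally flat. Therefore $e_3$ and the range of $\hat\nabla e_3$ span the tangent plane of the leaves. This proves the claim, and we can write $X=X_1(t,x)+X_2(y)$.

\smallskip\noindent{\em The form of $X_1$.} Put $m=\Delta\,q$ with $\det q=1$, and regard $q(t,x)$ as a map into the hyperbolic plane $SL(2,\R)/SO(2)$. The pulled back metric ${\rm tr}(q^{-1}dq)^2$ is invariant under all the $X_1$. It is not zero, and by (\ref{leaf}) it has rank one. So it equals $\zeta^2$, where $\zeta\ne0$ is the differential of the arc length along the image curve.

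The $X_1$ form a transitive algebra of KVs of the $(t,x)$ block of $\hat g$. They preserve $\zeta$, so this algebra has dimension two. It contains $\pd_x$, and since some $w$ is not constant it contains a field with $[\pd_x,X_1]=lX_1$, $l\neq0$. We rescale $x$ so that $l=-1$. The form $\zeta$ is closed and invariant, so it vanishes on commutators, and $\zeta(X_1)=0$. By (\ref{leaf}) also $\zeta(\nabla\psi)=0$. For this CKV, which is proper, we conclude that
\begin{equation}
X_1(q)=0,\qquad \nabla\psi\ \mbox{is parallel to}\ X_1.\label{par}
\end{equation}

Put $\eta=\int dt/A$, $U=e^{x+\eta}$ and $V=e^{x-\eta}$. The $(t,x)$ block of $g$ is $N^2dU\,dV$, where $N$ is homogeneous of degree $-1$ in $U,V$. The function $\Delta$ is also homogeneous. Since $X_1$ is conformal and $l=-1$, we have $X_1=c_1\pd_U+c_2\pd_V$ with constants $c_i$, and $\psi=X_1(\ln N)$. The trace of the conformal equation on the leaves is $X_1(\ln\Delta)+\pd_AX_2^A=2\psi$. The middle term depends on $y$ only and the other two have degree $-1$. Hence
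\begin{equation}
X_1(\ln\Delta)=2\psi=2X_1(\ln N).\label{trace}
\end{equation}

\smallskip\noindent{\em $X_1$ is not null.} Suppose $X_1=\pd_U$. (The case $\pd_V$ is the same.) By (\ref{par}), $\psi=c/V$ with $c\ne0$. By (\ref{trace}), $g=e^{2cU/V}g_0$, where $g_0=N_0^2V^{-2}dU\,dV+m_0(V)$ is a plane wave. Its Ricci tensor is proportional to $dV^2$. In (\ref{ric}), the trace-free part on the leaves is then a nonzero multiple of $dq/dV\neq0$. This is impossible for our fluid.

\smallskip\noindent{\em Integration.} After a shift of $\eta$ and a rescaling of $X$ we have $X_1=\pd_\rho$. Here $\rho$ and $T$ are, in some order and up to sign, $e^x\cosh\eta$ and $e^x\sinh\eta$. Thus $dU\,dV=\varepsilon(d\rho^2-dT^2)$ with $\varepsilon=\pm1$, and $t$ is a function of $r=\rho/T$. Homogeneity and (\ref{par}) give $\psi=c/\rho$ with $c\neq0$, and $\zeta\propto dT/T$. In particular $\rho T\neq0$, and we take $\rho,T>0$. By (\ref{trace}), up to a constant factor,
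\[
g=\rho^{2c}g_0,\qquad g_0=\varepsilon T^{2a}(d\rho^2-dT^2)+T^nq_{AB}(T)\,dy^Ady^B,\qquad a=-1-c ,
\]
for some constant $n$.

The Hessian of $\varphi=\rho^{-c}$ vanishes on the leaves. So the trace-free leaf part of (\ref{ric}) is the equation $(T^nq^{-1}q')'=0$. It says that $q$ moves on a geodesic with speed proportional to $T^{-n}$. Comparison with $\zeta$ gives $n=1$. After a linear change of the $y^A$,
\[
Tq={\rm diag}(T^{2b_1},T^{2b_2}),\qquad b_1+b_2=1,\qquad b_1\ne b_2 .
\]
For this metric
\[
{\rm Ric}(g_0)=2(a+b_1b_2)\frac{dT^2}{T^2},\qquad
\frac{\nabla\nabla\varphi}{\varphi}=a(1+a)\Big(\frac{d\rho^2}{\rho^2}-2\,\frac{d\rho\,dT}{\rho T}\Big),
\]
and (\ref{ric}) becomes
\begin{equation}
{\rm Ric}(g)=2a(1+a)\frac{dr^2}{r^2}+2(b_1b_2-a^2)\frac{dT^2}{T^2}-\varepsilon(1+a)(3+2a)\,r^{2a}g .
\end{equation}
This has the form $(\mu+p)dt^2+\frac12(\mu-p)g$ if and only if $b_1b_2=a^2$. The conditions $\mu+p\ne0$ and $b_1\neq b_2$ then mean $0<|a|<\frac12$. The solution is
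\begin{equation}
ds^2=\rho^{-2(1+a)}\Big[\varepsilon T^{2a}(d\rho^2-dT^2)+T^{2b_1}dy^2+T^{2b_2}dz^2\Big],\qquad
b_{1,2}=\tfrac12\big(1\pm\sqrt{1-4a^2}\,\big),\label{F3}
\end{equation}
in the region $\varepsilon(r^2-1)>0$.

Conversely, (\ref{F3}) has the proper CKV $\pd_\rho$, with $\psi=-(1+a)/\rho$. It has the KVs $\pd_y$, $\pd_z$ and
\[
T\pd_T+\rho\,\pd_\rho+(1+a-b_1)y\,\pd_y+(1+a-b_2)z\,\pd_z .
\]
They act on the hypersurfaces $r=$ const.\ and generate the Bianchi type VI$_h$ with $h=-(1+2a)/(1-2a)$. The Weyl tensor of $g_0$ is diagonal. The differences of its eigenvalues are nonzero multiples of $a(b_1-b_2)$, $b_2(a-b_1)$ and $b_1(a-b_2)$. So the Petrov type is I, and the metric is not LRS. We have proved:

\medskip\noindent{\bf Proposition 3} {\em Consider a nontilted, spatially homogeneous perfect fluid spacetime near a point where $\mu+p$ and the Weyl tensor are nonzero. It admits a proper CKV if and only if it is, up to a constant factor, locally one of the solutions of Table 2.}

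\medskip\noindent{\bf Table 2.} The nonconformally flat, nontilted, spatially homogeneous perfect fluids with a proper CKV. In F$_1$, either $\kappa=1$ and $C=e^\tau,\cosh\tau,\sinh\tau$, or $\kappa=-1$ and $C=\cos\tau$. Also $c\neq0,-1$ and $\chi=(C/C')^2$. In F$_3$, $0<|a|<\frac12$.

\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
{\bf Case}&{\bf Metric}&$\frac12(\mu+p)$&$\frac12(\mu-p)$\\ \hline
F$_1$&(\ref{KS}), $B=|C'|^c$, $k=\kappa(2c+1)$&$c(c+1)\chi/B^2$&$[\kappa(4c+1)+c(2c-1)\chi]/B^2$\\ \hline
F$_2$&(\ref{KS}), $B=e^{k\tau^2/4}$, $C=\tau$, $k=\pm1$&$\tau^2/(4B^2)$&$(4k+\tau^2)/(2B^2)$\\ \hline
F$_3$&(\ref{F3})&$\varepsilon a(1+a)r^{2a}(r^2-1)$&$-\varepsilon(1+a)(3+2a)r^{2a}$\\ \hline
\end{tabular}
\end{center}

The line elements F$_2$, and F$_1$ with $C\ne e^\tau$, are those of Table 7 of \cite{AT}. The metric F$_3$ has the separable form studied in \cite{CCS}. We claim no priority for this line element, only for the statement that it is the sole solution without rotational symmetry. For $\varepsilon=-1$ and $a>0$ it satisfies $\mu>0$ and $\mu\pm p>0$ in the whole region $0<r<1$. As $r\to0$ the ratio $p/\mu$ tends to $-(3+a)/(3+3a)<-\frac13$.

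Finally let $p=(\gamma-1)\mu$, with $\mu>0$ and $0<\gamma\le2$. The ratio $p/\mu$ is not constant in F$_2$ or F$_3$. In F$_1$ with nonconstant $\chi$ it is constant only for $c=-\frac14$, and then $p=-3\mu$. For $C=e^\tau$ we have $\mu B^2=(c+1)(3c+1)$ and $\gamma=2c/(3c+1)$, so $c>0$ or $c<-1$. A conformally flat solution has $\sigma=0$ by (\ref{cotton}), and is a Friedmann model. Any other solution is analytic, so its Weyl tensor is nonzero on a dense set, where Proposition 3 applies. This gives:

\medskip\noindent{\bf Proposition 4} {\em A nontilted, spatially homogeneous perfect fluid with $p=(\gamma-1)\mu$, $\mu>0$, $0<\gamma\le2$, admits a proper CKV locally if and only if it is a Friedmann model or, locally and up to a constant factor,
\begin{equation}
ds^2=e^{2c\tau}\big(-d\tau^2+e^{2\tau}dx^2+d\Sigma^2_{2c+1}\big),\qquad c=\frac{\gamma}{2-3\gamma},\qquad 0<\gamma<1,\quad\gamma\ne\tfrac23 .\label{lin}
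\end{equation}
In particular, for $1\le\gamma\le2$ only the Friedmann models admit a proper CKV.}

\medskip
The metrics (\ref{lin}) are known self-similar solutions, of Kantowski-Sachs type for $\gamma<\frac23$ and of Bianchi type III for $\gamma>\frac23$ (for the latter see \cite{Col}). They admit $X=-2x\pd_\tau+(x^2+e^{-2\tau})\pd_x$, with $\psi=-2cx$. This vector appears in case A$_3$ of \cite{AT}, but the fluids do not, although they satisfy the energy conditions imposed there. They are exceptions to Proposition 4 of \cite{AT}, which rules out proper CKVs for nonstatic LRS fluids with a linear equation of state.

\section{Conclusions}

The existence of a proper CKV in a spatially homogeneous spacetime can be decided without rotational symmetry or diagonality. Apart from the conformally flat metrics, the answer consists of the family (\ref{G}), which occurs for every Bianchi type, and four exceptional families of Petrov type D. Three of these have only a $G_3$ of motions, and none of their further CKVs closes with it.

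The field equations for a nontilted perfect fluid leave very little of this list. With $\mu+p\ne0$ there remain the Friedmann models, the LRS solutions F$_1$ and F$_2$, and the Bianchi VI$_h$ solutions (\ref{F3}).

Two problems have not been treated. One is the geometric classification for timelike orbits in Petrov type N with five or more CKVs. The other is the determination of the tilted and the stationary perfect fluids. Apart from that type N case, Proposition 2 reduces the second problem to finding one function $\Omega(\tau)$ and finitely many constants.

\end{document}
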